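\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\Hyp}{\textup{\textsc{Hyperplanes}}}
\newcommand{\Bij}{\textup{\textsc{Bijection}}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PPADS}{\mathsf{PPADS}}

\begin{document}

\title[Finding an uncovered vertex]{The complexity of finding the uncovered vertex in the Alon--F\"uredi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finding a non-zero vertex of the $n$-cube that avoids fewer than $n$ given hyperplanes, none of which contains the origin, is shown to be $\PPAD$-hard. More precisely, it is polynomial-time equivalent to the search problem of the bijective pigeonhole principle.
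\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An old question of Alon \cite{alon-icm}, \cite{alon-cn} asks whether the existence proofs given by the polynomial method can be turned into efficient algorithms. One of the basic results of this method is the theorem of Alon and F\"uredi \cite{af} (see also \cite[Theorem 6.3]{alon-cn}): hyperplanes that miss the origin and cover all other vertices of $\{0,1\}^n$ must be at least $n$ in number. The proof inspects the degree of a product of linear polynomials, and gives no way to locate an uncovered vertex. We answer Alon's question for this theorem by determining the complexity of the following problem.

\begin{define}\label{def:hyp}
An instance of $\Hyp$ consists of $m<n$ vectors $a_1,\dots,a_m\in\mathbb{Z}^n$ and non-zero integers $b_1,\dots,b_m$, written in binary. A solution is a non-zero $x\in\{0,1\}^n$ such that $a_j\cdot x\ne b_j$ for all $j$.
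\end{define}

Search problems that always have a solution are classified by means of the classes $\PPA$, $\PPAD$ and $\PPADS$, which go back to Papadimitriou \cite{papadimitriou} (see also \cite{bceip}). Earlier results of this kind on the polynomial method concern arithmetic modulo a prime or a prime power. Papadimitriou placed Chevalley's theorem over $\mathbb{F}_2$ in $\PPA$, and Varga \cite{varga} did the same for a form of the Combinatorial Nullstellensatz. Belovs, Ivanyos, Qiao, Santha and Yang \cite{biqsy} obtained $\PPA$-complete versions of both theorems, in which the polynomial is given by an arithmetic circuit of a special shape. G\"o\"os, Kamath, Sotiraki and Zampetakis \cite{gksz} proved completeness for explicit polynomial systems over $\mathbb{F}_p$, after supplementing the degree condition by a symmetry condition. Recently Bj\"orklund \cite{bjorklund} showed that the Combinatorial Nullstellensatz for arithmetic circuits over $\mathbb{F}_2$, where a non-zero coefficient is promised, is $\mathsf{NP}$-hard under randomized reductions. In $\Hyp$ there is no circuit, no symmetry and no promise, and to our knowledge no hardness result was known for it.

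Denote by $\Bij$ the following problem: given circuits that claim to compute mutually inverse maps between two sets of different sizes, find an element on which the claim fails (see Definition~\ref{def:bij}). We shall prove:

\begin{theorem}\label{thm:main}
The problems $\Hyp$ and $\Bij$ are polynomial-time equivalent. In particular, $\Hyp$ is $\PPAD$-hard and belongs to $\PPADS$. It is $\PPAD$-hard already when $b_1=\dots=b_m=2$, whereas it is solvable in polynomial time when all the $b_j$ are odd.
\end{theorem}

So an efficient version of the Alon--F\"uredi theorem would solve every problem in $\PPAD$ in polynomial time, including the computation of Nash equilibria of two-player games \cite{cdt}. Theorem~\ref{thm:main} follows from the more precise Theorems~\ref{thm:primes} and~\ref{thm:slack}. The first classifies the problem by the primes allowed to divide the $b_j$. The second shows that it stays hard with at most $n-n^{1-\varepsilon}$ hyperplanes.

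The difficulty in proving hardness is that there is only one variable to spare. The usual encoding of a logical gate needs more constraints than new variables, so it destroys the inequality $m<n$. We therefore work with \emph{triangular systems}, in which every hyperplane comes with a new variable. They are introduced in Section~\ref{sec:systems}. Section~\ref{sec:upper} reduces $\Hyp$ to $\Bij$. In Section~\ref{sec:detect} we show that a triangular system can evaluate any branching program on $r$ bits, provided that the answer is spread over $r$ bits. Section~\ref{sec:lower} uses this for the converse reduction, and the theorems are deduced in Section~\ref{sec:results}.

\section{Search problems and triangular systems}\label{sec:systems}

A \emph{reduction} from one search problem to another consists of two polynomial-time maps. The first transforms an instance. The second, given the original instance, turns any solution of the new instance into a solution of the original one. Two problems are \emph{polynomial-time equivalent} if each reduces to the other. We write $[N]=\{0,\dots,N-1\}$, and $|x|$ for the number of ones in a zero-one vector $x$.

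\begin{define}\label{def:bij}
An instance of $\Bij$ consists of integers $M>N\ge1$, written in binary, and Boolean circuits computing maps $f:[M]\to[N]$ and $g:[N]\to[M]$. A solution is a $u\in[M]$ with $g(f(u))\ne u$, or a $v\in[N]$ with $f(g(v))\ne v$. The \emph{gap} of the instance is $M-N$.
\end{define}

As usual, the ranges are enforced by replacing an output that is too large by $0$. In \cite{zpp} this problem is called \textsc{Bij-Lossy-Code}.

\begin{lemma}\label{lem:classes}
$\Bij$ belongs to $\PPADS$, and its restriction to instances of gap $1$ is $\PPAD$-complete.
\end{lemma}

\begin{proof}
It is well known that the problem with gap $1$ is $\PPAD$-complete, and that it becomes $\PPADS$-complete if only solutions of the first kind are accepted, see \cite{bceip} and \cite[Section 2.3]{zpp}. A general instance reduces to the latter problem by restricting $f$ to $[N+1]$ and replacing $g$ by $\min(g,N)$.
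\end{proof}

\begin{conv}
A \emph{form} is a polynomial of degree at most one with rational coefficients, possibly with a constant term. It is \emph{integral} if all its coefficients are integers. All variables take values in $\{0,1\}$.
\end{conv}

\begin{define}\label{def:system}
A \emph{triangular system} has \emph{inputs} $x_1,\dots,x_s$ and further variables $y_1,\dots,y_t$. Each $y_i$ comes with a form $\ell_i$ in the inputs and in $y_1,\dots,y_{i-1}$, and we say that $y_i$ \emph{rounds} $\ell_i$. The \emph{points} of the system are the vectors in $\{0,1\}^{s+t}$ that lie on none of the $t$ hyperplanes
\[
y_i+\ell_i=1\qquad(i=1,\dots,t).
\]
\end{define}

Thus at a point where $\ell_i\in\{0,1\}$ we have $y_i=\ell_i$, and we then call $y_i$ \emph{forced}. If $\ell_i\notin\{0,1\}$, both values of $y_i$ are allowed. A form is \emph{Boolean} if it takes only the values $0$ and $1$ at the points of the system. It stays Boolean when variables are added, since points of the larger system restrict to points of the smaller one.

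A \emph{branching program} on $r$ bits is an acyclic directed graph with one source, whose sinks are labelled by outputs. Every other node reads one of the bits and has two outgoing edges, labelled $0$ and $1$. An input determines a path from the source to a sink, called its \emph{computation}, and hence an output.

\section{An upper bound for the complexity}\label{sec:upper}

We expand the polynomial $\prod_j(b_j-a_j\cdot x)$ into terms $\pm1$ and pair them off in two ways. This is a signed version of Papadimitriou's argument for Chevalley's theorem \cite{papadimitriou}, in the style of the involution principle \cite{gm}.

\begin{proposition}\label{prop:upper}
There is a reduction from $\Hyp$ to $\Bij$ that produces instances of gap $|b_1\cdots b_m|$.
\end{proposition}

\begin{proof}
Changing signs, we may assume that all $b_j>0$. Put $D=b_1\cdots b_m$ and $x_0=1$, and write $b_j-a_j\cdot x=\sum_{i=0}^nc_{j,i}x_i$. A \emph{term over} $x\in\{0,1\}^n$ is a tuple
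\[
\bigl(x,(i_1,r_1),\dots,(i_m,r_m)\bigr),\qquad 0\le i_j\le n,\quad x_{i_j}=1,\quad 1\le r_j\le|c_{j,i_j}|.
\]
Its sign is that of $(-1)^{|x|}\prod_jc_{j,i_j}$. There are exactly $D$ terms over the origin. They are positive, and we number them by $[D]$ in lexicographic order. Call a term \emph{covered} if $x$ lies on one of the hyperplanes, and \emph{good} if $x$ is a solution. Every term with $x\neq0$ is either covered or good.

Since $m<n$, some $i\in\{1,\dots,n\}$ is not among $i_1,\dots,i_m$. Changing $x_i$ for the least such $i$ defines a sign-reversing involution $I$ on all terms.

For a covered term take the least $j$ with $a_j\cdot x=b_j$. As $\sum_ic_{j,i}x_i=0$, there are equally many admissible pairs $(i_j,r_j)$ with $c_{j,i_j}>0$ and with $c_{j,i_j}<0$. Matching these in lexicographic order, and leaving the rest of the tuple unchanged, defines a sign-reversing involution $J$ on the covered terms. Both $I$ and $J$ are computable in polynomial time.

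Encode the terms as distinct elements of $[N]$, for a suitable power $N$ of $2$, and put $M=N+D$. Define $f$ and $g$ as follows.
\begin{itemize}
\item Both maps fix every element of $[N]$ that is not a positive term.
\item For $t\in[D]$, the map $f$ sends $N+t$ to the term number $t$ over the origin, and $g$ sends this term to $N+t$.
\item If $u$ is a positive term and $I(u)$ is covered, then $f(u)=J(I(u))$. If $v$ is a positive covered term, then $g(v)=I(J(v))$.
\item All remaining values are $0$.
\end{itemize}
The first three rules define mutually inverse partial maps. If $u$ is a positive term, then $I(u)$ is negative, so it does not lie over the origin. Hence a solution $u$ is a positive term for which $I(u)$ is good, and a solution $v$ is itself a good term. In both cases we obtain a solution of $\Hyp$.
\end{proof}

\section{Detecting subsets of the cube}\label{sec:detect}

Our substitute for a conjunction gate has two outputs, and we do not control which of them reports the result.

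\begin{lemma}\label{lem:pair}
Let $\alpha,\beta$ be Boolean forms of a triangular system. Add variables $u,y,z$ that round $\alpha+\beta$, $\alpha+\beta-u$ and $(\alpha+\beta-u)/2$, respectively. Then at every point of the new system:
\begin{itemize}
\item[(i)] if $\alpha\beta=0$, then $u,y,z$ are forced and $y=z=0$;
\item[(ii)] if $\alpha=\beta=1$, then $y=1$ or $z=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we have $u=\alpha+\beta$, so the last two forms vanish. In case (ii), $u=1$ forces $y=1$, and $u=0$ forces $z=1$.
\end{proof}

This imitates an exchange between two processors in which one of the two messages may be lost, but not both. Afek and Gafni \cite{ag} used such exchanges to describe wait-free distributed computation. The next proof follows their picture: the input bits are processors, and at every stage at least one of them knows the current node of the computation.

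\begin{proposition}\label{prop:detect}
Let $\beta=(\beta_1,\dots,\beta_r)$ be integral Boolean forms of a triangular system, let $F:\{0,1\}^r\to\{0,1\}$ be given by a branching program, and let $\rho$ be a point with $F(\beta(\rho))=0$. In polynomial time one can add variables to the system and find integral Boolean forms $\gamma_1,\dots,\gamma_r$ such that:
\begin{itemize}
\item[(i)] at every point, $F(\beta)=1$ if and only if $\gamma_j=1$ for some $j$;
\item[(ii)] every new variable rounds one half of an integral form, and is forced at every point extending $\rho$. In particular, $\rho$ has a unique extension.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\beta_{j,1}=\beta_j$ and $\beta_{j,0}=1-\beta_j$. Call a node or an edge of the program \emph{active} at a point if $\beta\neq\beta(\rho)$ there, and the computation on $\beta$ passes through this node or edge. For every node or edge $e$ we construct integral Boolean forms $\tau^e_{j,b}$, where $1\le j\le r$ and $b\in\{0,1\}$, such that at every point
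\begin{itemize}
\item[(A)] $\tau^e_{j,b}\le\beta_{j,b}$ for all $j,b$;
\item[(B)] $e$ is active if and only if $\tau^e_{j,b}=1$ for some $j,b$.
\end{itemize}
We proceed in topological order. For the source $v$ let $\tau^v_{j,b}=\beta_{j,b}$ if $b\ne\beta_j(\rho)$, and $\tau^v_{j,b}=0$ otherwise. For any other node $v$ let $\tau^v_{j,b}=\sum_e\tau^e_{j,b}$, summed over the edges entering $v$. At most one of these edges is active at any point, so the sums are Boolean and satisfy (A) and (B).

Now let $e$ be the edge with label $c$ leaving a node $v$ that reads the $i$th bit. Start with the form $h=\tau^v_{i,c}$, and go through the pairs $(j,b)$ with $j\ne i$ one at a time. For each of them apply Lemma~\ref{lem:pair} to
\begin{equation}\label{eq:pair}
\tau^v_{j,b}\qquad\text{and}\qquad\beta_{i,c}-h.
\end{equation}
With the resulting variables $y,z$, put $\tau^e_{j,b}=y$ and replace $h$ by $h+z$. At the end put $\tau^e_{i,c}=h$ and $\tau^e_{i,1-c}=0$.

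By Lemma~\ref{lem:pair}~(i), each step has $z\le\beta_{i,c}-h$. So $h$ remains Boolean with $h\le\beta_{i,c}$, and the forms \eqref{eq:pair} are always Boolean, as the lemma requires. Likewise $y\le\tau^v_{j,b}$, and (A) follows.

Suppose that $e$ is not active. Then either $v$ is not active or $\beta_{i,c}=0$. In both cases $h$ starts at $0$, and in every step one of the forms \eqref{eq:pair} vanishes. Hence all the $\tau^e_{j,b}$ vanish.

Suppose that $e$ is active. Then $\beta_{i,c}=1$, and $\tau^v_{j,b}=1$ for some $(j,b)$. If $j=i$, then $b=c$ by (A), so $h=1$ from the start. If $j\ne i$, consider the step belonging to $(j,b)$. Either $h=1$ already, or both forms \eqref{eq:pair} equal $1$, and then $y=1$ or $z=1$. As $h$ never decreases, we get $\tau^e_{j,b}=1$ or $\tau^e_{i,c}=1$. This proves (B).

Let $\gamma_j=\sum_v(\tau^v_{j,0}+\tau^v_{j,1})$, summed over the sinks with output $1$. At most one sink is active, so $\gamma_j$ is Boolean by (A) and (B). Statement (i) follows from (B), because $F(\beta)=1$ implies $\beta\ne\beta(\rho)$. At a point extending $\rho$ no node is active, so the first form in \eqref{eq:pair} always vanishes, and (ii) follows from Lemma~\ref{lem:pair}~(i).

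We added fewer than $6r$ variables for each edge. All the forms arise by polynomially many additions and subtractions, so their coefficients have polynomial length.
\end{proof}

\begin{remark}\label{rem:disjoint}
The $r$ hyperplanes $\gamma_j=1$ cover exactly the points with $F(\beta)=1$. If several \emph{pairwise disjoint} sets of points are detected in this way, each by its own $r$ forms, then we may add up their forms $\gamma_j$ for each $j$. The union of all the sets is then covered by $r$ hyperplanes in total.
\end{remark}

\section{A lower bound for the complexity}\label{sec:lower}

We need two more ingredients. The first is a small triangular system whose points carry prescribed weights. For a set $T$ of points we write $\mu(T)=\sum_{\omega\in T}\mu(\omega)$.

\begin{lemma}\label{lem:weights}
Given non-zero integers $w_1,\dots,w_t$ in binary, one can construct in polynomial time a triangular system with two inputs, the set $\Omega$ of its points, a function $\mu:\Omega\to\mathbb{Z}$, and distinct points $\omega_1,\dots,\omega_t\in\Omega$, such that:
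\begin{itemize}
\item[(i)] $\mu(\Omega)=0$, and $\mu(\omega_i)=w_i$ for all $i$;
\item[(ii)] every $\varphi:\Omega\to\mathbb{Z}$ with $\sum_\omega\mu(\omega)\varphi(\omega)=0$ is the restriction of an integral form, which can be found in polynomial time;
\item[(iii)] every hyperplane of the system has an equation $h=0$, with $h$ integral and $|h(\omega_i)|\in\{1,2,|w_i|\}$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $\Omega=\{0,1\}^2$ and $\mu(x)=(-1)^{|x|}$. Here $\mu(\Omega)=0$, and the forms required in (ii) exist. We describe an operation that preserves these two properties.

Choose $s\in\Omega$ with $\mu(s)\neq0$ and $T\subseteq\Omega\setminus\{s\}$ such that $w:=-\mu(T)$ is neither $0$ nor $\mu(s)$. By (ii) there is an integral form $\ell$ that equals $\mu(s)$ on $T$, equals $w$ at $s$, and vanishes on the rest of $\Omega$. Add a variable $y$ rounding $\ell/\mu(s)$. It is forced to be $1$ on $T$ and $0$ outside $T\cup\{s\}$, while $s$ is replaced by two points $s^0,s^1$ with $y=0,1$. Put
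\[
\mu(s^1)=w,\qquad\mu(s^0)=\mu(s)-w,
\]
and keep the other weights. We say that $s$ is \emph{split using} $T$. The total weight is still $0$, and $\sum\mu y=\mu(T)+w=0$. If an integer-valued $\varphi$ on the new set has $\sum\mu\varphi=0$, then so has $\varphi-(\varphi(s^1)-\varphi(s^0))y$. This function takes equal values at $s^0$ and $s^1$, so it is an integral form in the old variables. Thus both properties are preserved.

The points always span the ambient space affinely, since $s^0$ and $s^1$ differ only in the new coordinate. So the form in (ii) is the unique solution of a linear system with a zero-one matrix. It therefore has polynomial length and can be found in polynomial time.

Splitting a point of weight $1$ using two points of weight $-1$ gives the weights $2$ and $-1$. Splitting the new point of weight $2$ using one point of weight $-1$ gives $1$ and $1$. Together these steps increase the number of points of each of the weights $\pm1$ by one. Choose $K$ minimal with $|w_i|<2^K$ for all $i$, and repeat the two steps until there are $4K+t+3$ points of each of these two weights.

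From now on we split only points of weight $1$. For $j=1,\dots,K$ in turn, produce two points of weight $2^j$ and two of weight $-2^j$, each time using two points of weight $-2^{j-1}$ or $2^{j-1}$, respectively. Then for each $w_i\ne\pm1$ produce a new point $\omega_i$ of weight $w_i$, using a set $T$ given by the binary expansion of $-w_i$. Enough points of weight $\pm1$ remain to serve as the other $\omega_i$. This proves (i) and (ii).

The hyperplane of a split has the equation $h=0$ with $h=\mu(s)(1-y)-\ell$. We have $|h|=|\mu(s^b)|$ at $s^b$, and $|h|=|\mu(s)|\in\{1,2\}$ at all other points. If $\omega_i$ extends $s^b$, then either $s^b$ is split later and has weight $1$ or $2$, or it is never split and has weight $w_i$. This gives (iii).
\end{proof}

\begin{ex}
Splitting $(1,1)$ using $(1,0)$ and $(0,1)$ adds the hyperplane $x_1+x_2+y=1$. The remaining points are $000$, $101$, $011$, $110$ and $111$, with the weights $1,-1,-1,-1$ and $2$.
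\end{ex}

The second ingredient represents an instance of $\Bij$ by weights on the edges of a cube. It uses the familiar device of writing down the history of a computation one bit at a time, as in \cite{bennett}.

\begin{lemma}\label{lem:flow}
From an instance of $\Bij$ of gap $D$ one can compute in polynomial time an integer $d\ge2$, vectors $\sigma_1,\dots,\sigma_L\in\mathbb{Z}^d$, and a branching program for a map $\lambda:\{0,1\}^d\to\{1,\dots,L\}$, such that the coordinates $\psi_i(x)$ of $\psi(x):=\sigma_{\lambda(x)}$ satisfy:
\begin{itemize}
\item[(i)] $\psi_i(x)$ does not depend on $x_i$;
\item[(ii)] $\sum_i\psi_i(0)=D$;
\item[(iii)] from any $x\ne0$ with $\sum_i\psi_i(x)\ne0$ one can compute a solution of the instance in polynomial time.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $k$ minimal with $M<2^k$, and write numbers with $k$ binary digits, the most significant first. We may assume that both circuits have fan-in at most two and contain a gate with constant value $1$. Let $T_f(u)$ and $T_g(v)$ list the values of all gates of the respective circuit, in topological order. For $u\in[M]$ and $v\in[N]$ put
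\[
z(u)=\bigl(u,\,T_f(u),\,f(u),\,T_g(f(u))\bigr),\qquad
z'(v)=\bigl(g(v),\,T_f(g(v)),\,v,\,T_g(v)\bigr).
\]
These are non-zero vertices of one cube $\{0,1\}^d$. Both $z$ and $z'$ are injective, and $z(u)=z'(v)$ holds exactly when $f(u)=v$ and $g(v)=u$.

Let $P_u$ be the path from $0$ to $z(u)$ that switches on the ones of $z(u)$ from left to right. Define the path $Q_v$ from $0$ to $z'(v)$ in the same way, but taking the four blocks in the order $3,4,1,2$. For an edge $e$ of the cube let $p(e)$ and $q(e)$ be the numbers of paths $P_u$ and $Q_v$ containing $e$. If $e$ is the edge at $x$ in direction $i$, and $y$ is its endpoint with $y_i=0$, put
\[
\psi_i(x)=(-1)^{|y|}\bigl(p(e)-q(e)\bigr).
\]
Then (i) is clear, and (ii) holds because all $M+N$ paths start at $0$. A path having $x$ as an inner vertex contributes to $\sum_i\psi_i(x)$ twice, with opposite signs. So if $x\ne0$ and the sum is non-zero, then $x$ lies in the image of exactly one of $z$ and $z'$. If $x=z(u)$, then $g(f(u))\ne u$, and if $x=z'(v)$, then $f(g(v))\ne v$. This proves (iii).

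It remains to construct $\lambda$ and the list. Each coordinate of $z(u)$ after the first $k$ is a prescribed function of at most two earlier coordinates. Define the \emph{type} $(j,c,j')$ of $x\in\{0,1\}^d$ as follows:
\begin{itemize}
\item $j$ is the position of the last one in $x$, and $j=0$ if $x=0$;
\item $c\in\{<,=,>\}$ is the result of comparing the first $\min(j,k)$ digits of $x$ lexicographically with those of $M$;
\item $j'$ is the first position after $k$ at which $x$ differs from the prescribed function of its earlier coordinates, and $j'=d+1$ if there is none.
\end{itemize}
We claim that the type determines $p(e)$ for the edge $e$ at $x$ in any direction $i$. If $i<j$, then $p(e)=0$. If $i\ge j$, then $p(e)$ counts those $u\in[M]$ for which $z(u)$ begins with $(x_1,\dots,x_{i-1},1)$. For $i\le k$ this number is $2^{k-i}$, $M\bmod2^{k-i}$ or $0$, according as this string is smaller than, equal to or larger than the first $i$ digits of $M$. Which case occurs is determined by $i,j,c$. For $i>k$ the number is $0$ or $1$. It is $1$ exactly when two conditions hold. First, $(x_1,\dots,x_k)$ represents a number below $M$, which is determined by $j$ and $c$. Second, $j'>i$ if $i=j$, and $j'=i$ if $i>j$. This proves the claim.

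With the coordinates taken in the order used for $Q_v$, we get a second type, which determines $q$ on the edges at $x$. Let $\lambda(x)$ encode the two types and the parity of $|x|$. There are $O(d^4)$ codes, and the rules above compute the vector $\sigma_l$ from the code $l$ in polynomial time. (For codes that do not occur, its value is irrelevant.) Finally, $\lambda(x)$ is found by a bounded number of scans, which read at most three bits of $x$ for each position and keep $O(\log d)$ bits of memory. The states of this procedure form a branching program of polynomial size.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a reduction from $\Bij$ to $\Hyp$ that turns an instance of gap $D$ into an instance with $m=n-1$ and $b_j\in\{1,2,D\}$ for all $j$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:flow}, and let $W$ consist of the non-zero coordinates of $\sigma_1,\dots,\sigma_L$ and their negatives. Lemma~\ref{lem:weights} gives a triangular system whose point set $\Omega$ contains distinct points $\omega_*$ and $\omega_{i,w}$, for $1\le i\le d$ and $w\in W$, with
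\[
\mu(\omega_*)=-D,\qquad\mu(\omega_{i,w})=w.
\]
By Lemma~\ref{lem:weights}~(ii), the indicator function of any $T\subseteq\Omega$ with $\mu(T)=0$ is given by an integral Boolean form $\chi(T)$. Put
\[
S_l=\{\omega_{i,w}:\ w\ne0\text{ is the $i$th coordinate of }\sigma_l\}.
\]
Then $\mu(S_{\lambda(x)})=\sum_i\psi_i(x)$, and in particular $\mu(S_{\lambda(0)})=D$.

Adjoin $d$ further inputs $x_1,\dots,x_d$. The points of the system are now the pairs $(\omega,x)\in\Omega\times\{0,1\}^d$. Let $\rho=(\omega_*,0)$. We consider the following tests, each of which reads $d+1$ integral Boolean forms.
\begin{itemize}
\item[(a)] For $1\le i\le d$ and $w\in W$: accept if $\omega=\omega_{i,w}$ and $\psi_i(x)=w$. The first condition says that $\chi(\{\omega_{i,w},\omega_{1,-w}\})$ and $\chi(\{\omega_{i,w},\omega_{2,-w}\})$ both equal $1$. By Lemma~\ref{lem:flow}~(i), the second can be checked with $x_i$ replaced by $0$, so it reads only the $d-1$ forms $x_j$ with $j\ne i$.
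\item[(b)] For each $l$ with $\mu(S_l)=0$: accept if $\lambda(x)=l$ and $\omega\notin S_l$. This reads $x_1,\dots,x_d$ and $\chi(\Omega\setminus S_l)$.
\item[(c)] Accept if $x=0$ and $\omega\notin S_{\lambda(0)}\cup\{\omega_*\}$. This reads $x_1,\dots,x_d$ and $\chi\bigl(\Omega\setminus(S_{\lambda(0)}\cup\{\omega_*\})\bigr)$.
\end{itemize}
There are polynomially many tests, and each is given by a branching program of polynomial size.

If $\omega\in S_{\lambda(x)}$, then $(\omega,x)$ is accepted by exactly one test, which is of kind (a). If $\omega\notin S_{\lambda(x)}$, then no test of kind (a) accepts. In that case exactly one test of kind (b) accepts when $\sum_i\psi_i(x)=0$, and none otherwise. In particular none of them accepts when $x=0$. So every point is accepted by at most one test, $\rho$ is accepted by none, and any other point accepted by none satisfies
\begin{equation}\label{eq:solution}
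x\ne0\qquad\text{and}\qquad\sum_i\psi_i(x)\ne0.
\end{equation}

Apply Proposition~\ref{prop:detect} with $r=d+1$ to the tests one after another, each time denoting the unique extension of $\rho$ again by $\rho$. Let $\Gamma_j$ be the sum of the forms $\gamma_j$ over all tests. At a point accepted by no test, all $\Gamma_j$ vanish. At a point accepted by a test, the forms of all the other tests vanish, so some $\Gamma_j$ equals $1$. Take the hyperplanes of the triangular system together with
\[
\Gamma_1=1,\quad\dots,\quad\Gamma_{d+1}=1.
\]
The system has $d+2$ inputs, and each of its other variables comes with one hyperplane. Hence we have $n-1$ hyperplanes in $n$ variables. The vertex $\rho$ lies on none of them. Any other vertex of $\{0,1\}^n$ that lies on none of them is a point of the system, is accepted by no test, and does not extend $(\omega_*,0)$. So it satisfies \eqref{eq:solution}, and yields a solution of the given instance by Lemma~\ref{lem:flow}~(iii).

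Each hyperplane has an integral equation $h=0$ with $|h(\rho)|\in\{1,2,D\}$. For those coming from Lemma~\ref{lem:weights} this is part (iii) of that lemma. A variable $y$ added by Proposition~\ref{prop:detect} is forced at $\rho$, so if it rounds $\ell$, then $h=2(1-y-\ell)$ has the value $\pm2$ there. For the last $d+1$ hyperplanes take $h=1-\Gamma_j$. Finally replace every variable $\xi$ that equals $1$ at $\rho$ by $1-\xi$. This moves $\rho$ to the origin, and up to sign the equation $h=0$ becomes $a\cdot x=|h(\rho)|$ with $a\in\mathbb{Z}^n$.
\end{proof}

\section{The main theorems and their proofs}\label{sec:results}

For a set $\Pi$ of primes let $\Hyp_\Pi$ be the restriction of $\Hyp$ to instances in which all prime divisors of $b_1\cdots b_m$ belong to $\Pi$. Let $\Bij_\Pi$ be the restriction of $\Bij$ to instances in which all prime divisors of the gap belong to $\Pi$.

\begin{theorem}\label{thm:primes}
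If $2\notin\Pi$, then $\Hyp_\Pi$ is solvable in polynomial time. If $2\in\Pi$, then $\Hyp_\Pi$ and $\Bij_\Pi$ are polynomial-time equivalent.
\end{theorem}

\begin{proof}
Since $m<n$, Gaussian elimination over $\mathbb{F}_2$ finds a non-zero $x\in\{0,1\}^n$ for which all the numbers $a_j\cdot x$ are even. This is a solution when all the $b_j$ are odd. If $2\in\Pi$, then the reductions of Propositions~\ref{prop:upper} and~\ref{prop:lower} both preserve the condition on the prime divisors.
\end{proof}

\begin{theorem}\label{thm:slack}
For every fixed $\varepsilon\in(0,1)$, the problem $\Hyp$ is $\PPAD$-hard on instances with $b_1=\dots=b_m=2$ and $m\le n-n^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:classes} it suffices to reduce from $\Bij$ with gap $1$. Proposition~\ref{prop:lower} gives $n_0-1$ equations in $n_0$ variables with right-hand sides $1$ or $2$, and we multiply those of the first kind by $2$. Take $t=n_0^{\lceil1/\varepsilon\rceil}$ copies of these equations on disjoint sets of variables. Then $n=tn_0$ and $n-m=t\ge n^{1-\varepsilon}$. A solution is non-zero on one of the sets of variables, and there it solves the original instance.
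\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence is Theorem~\ref{thm:primes} for the set of all primes, and membership in $\PPADS$ follows from Lemma~\ref{lem:classes}. Hardness for $b_1=\dots=b_m=2$ is contained in Theorem~\ref{thm:slack}. The statement on odd $b_j$ is Theorem~\ref{thm:primes} for the set of odd primes.
\end{proof}

\begin{remark}
One should not expect $\Hyp$ to lie in $\PPAD$, or even in $\PPA$. By Theorem~\ref{thm:primes} this would place $\Bij_{\{2\}}$ in $\PPA$. A black-box reduction of that kind gives Nullstellensatz refutations over $\mathbb{F}_2$ of degree polylogarithmic in $N$, see \cite{bceip}. However, Beame and Riis \cite{br} showed that the bijective pigeonhole principle with $N=4^k$ and gap $2^k$ requires degree at least $2^k-1$ over $\mathbb{F}_2$.
\end{remark}

\end{document}
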